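\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\nv}[2]{\lVert #1\rVert_{V_{#2}}}
\newcommand{\nl}[2]{\lVert #1\rVert_{L^{#2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\title{The primitive equations in bounded rough basins:\\
Well-posedness with Lipschitz topography or vanishing depth, and long-time behavior\thanks{\textbf{keywords:} \textit{Primitive equations, Hydrostatic Stokes operator, Lipschitz domains, Vanishing depth, Maximal regularity, Global well-posedness}}}
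\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional viscous primitive equations with the no-slip condition, in a basin whose coast and bottom are only Lipschitz. When the depth is bounded from below, every initial velocity in $H^1$ yields a global solution that stays in $H^1$, is unique among Leray--Hopf solutions, and decays exponentially. When the depth is allowed to vanish, along a shoreline of any shape, we obtain well-posedness for short times, and globally for small data. For the two-dimensional model with vanishing depth, global well-posedness holds for data of any size.

No $H^2$ estimate is used. Following the way Gaudin treats the Boussinesq system, we leave the domain of the hydrostatic Stokes operator unidentified and extrapolate its square-root property by a small amount. This is enough to control the nonlinearity. The large-data result also rests on an estimate for the pressure and on a splitting of the flow at a distance from the bottom that depends on the solution.
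\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier work, the main theorems, and the analytic obstacles}

Let $G\subset\RR^2$ be a bounded \emph{Lipschitz} domain, and let $h:\RR^2\to[0,\infty)$ be a bounded \emph{Lipschitz} function, not identically zero on $G$. In the basin
\[
\Omega_-=\{(x,z)\in G\times\RR : -h(x)<z<0\}
\]
we study the primitive equations of the ocean,
\begin{equation}\tag{PE}\label{PE}
\left\{\begin{aligned}
\partial_tv-\Delta v+v\cdot\nabla_Hv+w\,\partial_zv+\nabla_Hp&=0&&\text{in }(0,T)\times\Omega_-,\\
\partial_zp=0,\qquad \dv v+\partial_zw&=0&&\text{in }(0,T)\times\Omega_-,\\
\partial_zv=0,\qquad w&=0&&\text{on the surface }z=0,\\
v=0,\qquad w&=0&&\text{on the bottom }z=-h(x),\\
v&=0&&\text{on the wall }x\in\partial G,\\
v(0)&=v_0.
\end{aligned}\right.
\end{equation}
Here $v$ is the horizontal velocity, $w$ the vertical velocity and $p$ the pressure. The index $H$ refers to the horizontal variable $x$. The system arises from the Navier--Stokes equations when the vertical momentum equation is replaced by hydrostatic balance. As in \cite{KZ,HK}, we leave out the temperature and the Coriolis force.

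The vertical velocity is a v-dependent quantity with one horizontal derivative less than $v$. The term $\partial_z(wv)$ therefore has the same order as $\Delta v$, and their ratio is governed by the norm of $v$ in $L^\infty_xL^2_z$. Under horizontal dilations this norm scales like $\nl{\nabla_Hv}{2}$, but it is not controlled by it. Thus $H^1$ is a critical space for \eqref{PE}, and the classical theory gains the missing regularity from an $H^2$ estimate.

Weak solutions were constructed by Lions, Temam and Wang \cite{LTW}; see Az\'erad and Guill\'en \cite{AG} for basins whose depth vanishes. Ziane \cite{Zia} proved the $H^2$ estimate for the hydrostatic Stokes problem. With it, Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR} obtained strong solutions for short times or small data. Global strong solutions for arbitrary data are due to Cao and Titi \cite{CT} and to Kobelkov \cite{Kob}, over a flat bottom. Kukavica and Ziane \cite{KZ} proved the corresponding theorem for \eqref{PE}, when $G$ and $h$ are smooth and $\min h>0$. Later work enlarged the class of initial data \cite{HK,KPRZ,LT,GGHHK}.

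To our knowledge, the existing constructions of unique solutions assume both a smooth geometry and a depth bounded from below. This excludes polyhedral basins with reentrant edges, and every basin with a beach. Even in two dimensions, Bresch, Kazhikhov and Lemoine \cite{BKL} left open the case in which the depth vanishes at the shore.

Let $V$ be the space of $H^1$ fields that vanish on the bottom and the wall and satisfy $\dv\int v\,dz=0$. Let $A$ be the hydrostatic Stokes operator and $V_s=D(A^{s/2})$, so that $V_1=V$. Precise definitions are in Section~\ref{sec:back}. In the following statements, $\delta>0$ is a small number that depends only on $G$ and $h$.

\begin{theorem}\label{thm:global}
Assume $\min_{\overline G}h>0$. For every $v_0\in V$, the system \eqref{PE} has exactly one Leray--Hopf solution on $[0,\infty)$. It satisfies the energy equality,
\[
v\in C([0,\infty);V)\cap C((0,\infty);V_{1+\delta}),
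\]
and $\nl{\nabla v(t)}{2}=O(e^{-ct})$ as $t\to\infty$, where $c>0$ depends only on the basin.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $h\geq0$ be any Lipschitz depth. For every $v_0\in V$ there are $T^*\in(0,\infty]$ and a solution
\[
v\in C([0,T^*);V)\cap C((0,T^*);V_{1+\delta})
\]
of \eqref{PE} that satisfies the energy equality. Every Leray--Hopf solution with datum $v_0$ coincides with $v$ on $[0,T^*)$. If $\nl{\nabla v_0}{2}$ is small, then $T^*=\infty$. Whenever $T^*=\infty$, the solution decays as in Theorem~\ref{thm:global}.
\end{theorem}

\begin{theorem}\label{thm:2D}
Consider the two-dimensional version of \eqref{PE}, in which $G$ is a bounded interval and $v$ is scalar. Then the conclusions of Theorem~\ref{thm:global} hold for every Lipschitz depth $h\geq0$ and every $v_0\in V$.
\end{theorem}

We add some remarks on the scope of these results.
\begin{itemize}
\item For smooth $G$ and $h$, uniqueness identifies the solution of Theorem~\ref{thm:global} with that of \cite{KZ}. In a Lipschitz basin one cannot expect it to lie in $H^2$.
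\item In Theorems~\ref{thm:local} and~\ref{thm:2D}, the depth may vanish at any rate and on any closed set. The shoreline may be fractal, and cliffs may alternate with beaches.
\item Theorem~\ref{thm:2D} settles the case left open in \cite{BKL}, for $H^1$ data and a stress-free surface.
\item We do not prove global regularity for large data in three dimensions when the depth vanishes. Near a beach of nonzero slope the problem has the scaling of the three-dimensional Navier--Stokes equations.
\end{itemize}

The proofs must overcome two obstacles.
\begin{itemize}
\item \emph{The domain of $A$ is unknown.} The usual Stokes operator on Lipschitz domains is by now well understood \cite{Shen12,GT,Shen26}, but that theory does not cover the hydrostatic constraint. We borrow the central idea of Gaudin \cite{Gau}. He states maximal regularity in terms of the abstract domain. He then extrapolates the description of the fractional domains slightly past the square root, and so reaches a product law that just fails at the level of the square root. We do the same for $A$. Gaudin extrapolates with Sneiberg's theorem. We use that theorem below $V_0$, and Gehring's lemma above $V_1$, because the latter can be localized at a shoreline.
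\item \emph{The vertical shear cannot be differentiated up to the bottom.} As in \cite{CT,KZ}, we bound $v$ in $L^r$ by using that the pressure is two-dimensional, and then bound $\partial_zv$. Over a Lipschitz bottom the second bound is available only at a positive distance from the bottom. We show that the remaining layer is a small perturbation. Splittings into a small part and a vertically regular part were used for uniqueness in \cite{KPRZ,LT}, and weighted bounds on $\partial_zv$ appear in \cite{BKL}.
\end{itemize}

\subsection{Background on the hydrostatic Stokes semigroup and maximal regularity}\label{sec:back}

We reflect evenly across the surface and work in
\[
\Omega=\{(x,z)\in G\times\RR: |z|<h(x)\}.
\]
Functions on $\Omega$ are extended by zero, and $\overline f(x)=\int_\RR f(x,z)\,dz$. Set
\[
V=\{v\in H^1_0(\Omega)^2 : v\text{ is even in }z,\ \dv\overline v=0\},
\]
and let $V_0$ be the closure of $V$ in $L^2$. The operator $A$ is the self-adjoint operator on $V_0$ given by the form $\int\nabla v:\nabla\phi$ on $V$. It is positive and has a compact inverse. For $s\in\RR$, the space $V_s$ has the norm $\nl{A^{s/2}\cdot}{2}$.

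The spectral theorem gives
\begin{equation}\label{smooth}
\nv{e^{-tA}f}{s'}\lesssim t^{-(s'-s)/2}\nv{f}{s}\qquad(s'\geq s).
\end{equation}
It also gives maximal regularity: if $\partial_tv+Av=f$ on $J=(t_1,t_2)$, then
\begin{equation}\label{MR}
\|\partial_tv\|_{L^2(J;V_s)}+\|v\|_{L^\infty(J;V_{s+1})}+\|v\|_{L^2(J;V_{s+2})}
\lesssim\|f\|_{L^2(J;V_s)}+\nv{v(t_1)}{s+1}.
\end{equation}

To $v\in V$ we associate $w=-\int_0^z\dv v\,dz'$ and $u=(v,w)$. The field $u$ is divergence free in $\RR^3$ and vanishes outside $\Omega$. We write
\[
b(v,v',\phi)=\int_\Omega(u\cdot\nabla)v'\cdot\phi=\langle B(v,v'),\phi\rangle .
\]

\begin{definition}
A \emph{Leray--Hopf solution} on $[0,T)$ is a weakly continuous function $v:[0,T)\to V_0$ that belongs to $L^2(0,T;V)$, solves
\begin{equation}\tag{A-PE}\label{APE}
\partial_tv+Av+B(v,v)=0\quad\text{in }V_{-2},\qquad v(0)=v_0,
\end{equation}
and satisfies $\nv{v(t)}{0}^2+2\int_0^t\nv{v}{1}^2\leq\nv{v_0}{0}^2$ for all $t<T$.
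\end{definition}

Proposition~\ref{prop:bil} shows that \eqref{APE} makes sense in this class.

\subsection{Strategy of the proof and plan of the paper}

We first prove that $V_{1+\delta}$ controls $\nabla v$ in $L^m_xL^2_z$ for some $m>2$, with a weight at the shore. This yields local solutions by a fixed point argument.

Now let $\min h>0$, and suppose that $\cN=\nv{v}{1+\delta}$ becomes large. We show that $v$ stays bounded in $L^r$ for every finite $r$. Its norm in $L^\infty_xL^2_z$ is then at most a small power of $\cN$. Consequently the nonlinearity is negligible in a bottom layer whose thickness is a small negative power of $\cN$. Outside this layer, $\partial_zv$ is bounded in $L^3$ by a small power of $\cN$. Duhamel's formula then gives $\cN\lesssim\cN^{1-\eps}$.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:lin} treats the fractional domains of $A$, the pressure, and the bilinear estimates.
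\item Section~\ref{sec:wp} proves existence, uniqueness and decay, in that order.
\item Appendix~\ref{app} states the four classical results that we quote.
\end{itemize}

\subsection{Further notation and elementary inequalities}

The vertical distance to the bottom is $d=h(x)-|z|$. We put
\[
|f|_z(x)=\|f(x,\cdot)\|_{L^2(\RR)},\qquad N_v=|\nabla v|_z .
\]
For $v\in V$, both $v$ and $w$ vanish at the bottom. The inequalities of Cauchy--Schwarz and Hardy on vertical lines give
\begin{equation}\label{elem}
|u|\lesssim d^{1/2}N_v,\qquad |w/d|_z\lesssim N_v,\qquad \big|\nabla_H|v|_z\big|\leq N_v .
\end{equation}
Let $0\leq\sigma<1$. By interpolation, $V_\sigma\subset H^\sigma(\RR^2;L^2(\RR))$. The Sobolev inequality in the plane gives, for $\phi\in V_\sigma$ and $\xi\in H^1_0(\Omega)$,
\begin{equation}\label{sob}
\big\||\phi|_z\big\|_{L^{2/(1-\sigma)}}\lesssim\nv{\phi}{\sigma},\qquad
\big\||\xi|_z\big\|_{L^{2/(1-\sigma)}}\lesssim\nl{\xi}{2}^{1-\sigma}\nl{\nabla\xi}{2}^{\sigma}.
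\end{equation}
In $L^qL^r$ the first exponent refers to time.

We say that the basin is \emph{deep} if $h_0:=\min_{\overline G}h>0$. In that case we may assume $h\geq h_0$ on $\RR^2$, and $\Omega$ is a Lipschitz domain. We then fix an even function $\varphi\in C_c^\infty(-h_0,h_0)$ with $\int\varphi=1$.

\section{Functional setting: linear theory and estimates for the pressure}\label{sec:lin}

\subsection{Fractional domains of the hydrostatic Stokes operator}

\begin{proposition}\label{prop:beyond}
Let $h\geq0$ be Lipschitz. There is $\delta_0\in(0,1/4]$ such that, for $0<\delta<\delta_0$ and $m=2/(1-\delta)$,
\begin{equation}\label{beyond}
\nl{h^{1/4}N_v}{m}+\big\|h^{1/4}|v|_z\big\|_{L^\infty}\lesssim\nv{v}{1+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L\geq1$ be a Lipschitz constant of $h$. Choose $R_0\leq1$ so that a disc of radius $R_0$ meets at most one component of $\RR^2\setminus G$. Let $v\in V_2$ and $N=N_v$. Fix $x_0$ with $h_*=h(x_0)>0$, fix $R\leq\min(R_0,h_*/(100L))$, and put $K=\|Av\|_{L^2(B_R(x_0)\times\RR)}$.

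\textbf{Step 1:} Comparison functions. Let $B_{4r}=B_{4r}(y)\subset B_R(x_0)$ and $n=\fint_{B_{4r}}N$. We construct an even $c\in H^1(\RR)^2$ and a function $\psi$ on $B_{2r}$ such that $\nabla_H^\perp\psi=\overline{v-c}$ and
\begin{equation}\label{comp}
\|v-c\|_{L^2(B_{2r}\times\RR)}+h_*^{-1/2}\big(\nl{\nabla\psi}{2}+r^{-1}\nl{\psi}{2}\big)\lesssim r^2n,
\qquad \|c'\|_{L^2(\RR)}\lesssim n .
\end{equation}

Suppose first that $B_{2r}\subset G$. Take an even Lipschitz function $\eta$ that equals $1$ for $|z|\leq h(y)-4Lr$ and $0$ for $|z|\geq h(y)-3Lr$, with $|\eta'|\leq1/r$. Set $c(z)=\eta(z)\fint_{B_{2r}}v(x,z)\,dx$. The Sobolev--Poincar\'e inequality from $W^{1,1}$ to $L^2$ on $B_{2r}$ and Minkowski's inequality give
\[
\Big\|v-\fint_{B_{2r}}v\,dx\Big\|_{L^2(B_{2r}\times\RR)}\lesssim\int_{B_{2r}}N .
\]
Over $B_{2r}$ we have $d\leq6Lr$ wherever $\eta\neq1$, so $|\mathbf 1_{\{\eta\neq1\}}v|_z\lesssim rN$. These two facts give the bounds on $v-c$ and $c'$. Let $\psi$ be the stream function of $\overline{v-c}$ with mean zero. It satisfies \eqref{comp} because $v-c$ is supported in $|z|\leq2h_*$.

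Suppose next that $B_{2r}\not\subset G$. Then $|B_{4r}\setminus G|\gtrsim r^2$. Take $c=0$, and let $\psi$ be the stream function of $\overline v$ that vanishes on $B_{4r}\setminus G$. Now \eqref{comp} follows from the same inequalities on $B_{4r}$, in their form for functions that vanish on a fixed proportion of the disc.

\textbf{Step 2:} A reverse H\"older inequality. Let $\chi\in C_c^\infty(B_{2r})$ be a standard cut-off equal to $1$ on $B_r$. Let $\varphi_*$ be a standard even bump of integral one at scale $h_*$, supported in $|z|<h_*/2$. Put
\[
\phi=\chi(v-c)+\varphi_*(z)\,\psi\,\nabla_H^\perp\chi .
\]
In both cases $\phi\in H^1_0(\Omega)^2$ and $\overline\phi=\nabla_H^\perp(\chi\psi)$, so $\phi\in V$. By \eqref{comp} and $r\leq h_*$,
\[
\nl{\phi}{2}\lesssim r^2n,\qquad\nl{\nabla\phi-\chi\nabla v}{2}\lesssim rn .
\]
The identity $\int\nabla v:\nabla\phi=\int Av\cdot\phi$ therefore yields
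\[
\fint_{B_r}N^2\lesssim\Big[\Big(\fint_{B_{4r}}N^2\Big)^{1/2}+K\Big]\fint_{B_{4r}}N .
\]
By Young's inequality, Theorem~\ref{thm:gehring} applies to $N+K$. Hence there is $\delta_0\in(0,1/4]$ such that, with $m_0=2/(1-\delta_0)$,
\begin{equation}\label{localM}
\|N\|_{L^{m_0}(B_{R/2}(x_0))}\lesssim R^{-\delta_0}\big(\|N\|_{L^2(B_R(x_0))}+RK\big).
\end{equation}

\textbf{Step 3:} Summation and interpolation. For $0<\ell\leq R_0$, the function $R(x)=\min(\ell,h(x)/(100L))$ is $\frac1{100}$-Lipschitz. So $\{h>0\}$ can be covered by discs $B_{R(x_i)/2}(x_i)$ whose doubles have bounded overlap. On each disc, $h^{1/4}R(x_i)^{-\delta_0}\lesssim\ell^{-\delta_0}$. Since $m_0\geq2$, summing \eqref{localM} gives
\[
\nl{h^{1/4}N}{m_0}\lesssim\ell^{-\delta_0}\big(\nv{v}{1}+\ell\nv{v}{2}\big).
\]
If $\ell$ is a small multiple of $\nv v1/\nv v2$, the right side is comparable to $\nv v1^{1-\delta_0}\nv v2^{\delta_0}$.

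The linear map $v\mapsto h^{1/4}\nabla v$ is thus bounded from $(V_1,V_2)_{\delta_0,1}$ to $L^{m_0}(\RR^2;L^2(\RR))$. It is also bounded from $V_1$ to $L^2$. Real interpolation with parameters $(\delta/\delta_0,2)$, reiteration, and the inclusion $L^{m,2}\subset L^m$ give the first bound in \eqref{beyond}.

Finally, $|v|_z\lesssim hN$ by \eqref{elem}, so $|\nabla_H(h^{1/4}|v|_z)|\lesssim h^{1/4}N$. Morrey's inequality gives the second bound.
\end{proof}

For the rest of the paper we fix
\[
0<\delta<\min(\delta_0,1/100),\qquad m=\frac2{1-\delta},\qquad\beta=\frac\delta{1-\delta}.
\]
Note that $m=2(1+\beta)$ and $\beta>\delta$.

The second extrapolation concerns negative indices. We write $H^{-\tau}(G)$ for the dual of $H^\tau(G)$, where $0\leq\tau<1/2$.

\begin{lemma}\label{lem:neg}
Let the basin be deep. There is $\tau_0\in(0,1/3)$ such that
\[
\|\overline{\varphi v}\|_{H^{-\tau}(G)}\lesssim\nv{v}{-\tau}\qquad(v\in V_0,\ 0\leq\tau\leq\tau_0).
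\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be as in Theorem~\ref{thm:bog}, and set $\Pi\phi=\phi-\varphi\,\mathcal R\overline\phi$ for even $\phi$. This operator is bounded from $H^1_0$ to $V_1$ and from $L^2$ to $V_0$. By interpolation it is bounded from $H^\tau(\Omega)$ to $V_\tau$ for $0\leq\tau<1/2$.

The form $\int_G2h\nabla q\cdot\nabla q'+\int_Gq\int_Gq'$ defines a bounded operator from $H^{1+\tau}(G)$ to $(H^{1-\tau}(G))'$ for $|\tau|<1/2$. It is invertible at $\tau=0$. By Theorem~\ref{thm:snei} it is invertible for $|\tau|\leq\tau_0$, with some $\tau_0\in(0,1/3)$. Given $\psi\in H^\tau(G)^2$, we thus find $q$ such that $\psi-2h\nabla q$ is orthogonal to all gradients and $\|\nabla q\|_{H^\tau}\lesssim\|\psi\|_{H^\tau}$.

Put $\phi=\varphi\psi-\nabla q$ on $\Omega$. Then $\overline\phi=\psi-2h\nabla q$, so $\Pi\phi=\phi$ and $\nv\phi\tau\lesssim\|\psi\|_{H^\tau}$. Every $v\in V_0$ is orthogonal to $\nabla q$. Hence
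\[
\Big|\int_G\overline{\varphi v}\cdot\psi\Big|=\Big|\int_\Omega v\cdot\phi\Big|\lesssim\nv v{-\tau}\|\psi\|_{H^\tau}.\qedhere
\]
\end{proof}

\subsection{The parabolic estimates: bottom stress and pressure}

In this subsection the basin is deep, $J=(t_1,t_2)$ has length at most one, and $3/2<s\leq2$. We consider forces of the form
\begin{equation}\label{force}
\langle f,\phi\rangle=\int_\Omega f_0\cdot\phi+f_1\cdot\partial_z\phi,\qquad
[f]_s:=\big\||f_0|+|f_1|/d\big\|_{L^2(J;L^s(\Omega))}<\infty,
\end{equation}
where $f_0$ is even in $z$, and $f_1\in L^2(J\times\Omega)$ is odd. The constants do not depend on $J$.

\begin{lemma}\label{lem:stress}
Let $y\in L^2(J;H^1_0(\Omega))$ solve $\partial_ty-\Delta y=f$ with $y(t_1)=0$. Then
\[
(\partial_t-\Delta_H)\overline y=\overline{f_0}+S\quad\text{in }J\times G,\qquad\|S\|_{L^2(J\times G)}\lesssim[f]_s .
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(J\times G)^2$ have $L^2$ norm one. Let $\phi$ solve $(\partial_t+\Delta)\phi=0$ in $J\times\Omega$, with $\phi=\psi$ on $\partial\Omega$ and $\phi(t_2)=0$. It is continuous up to the boundary and vanishes on the wall. Testing the equation for $y$ with $\psi-\phi$ gives
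\[
\iint\overline y\cdot(-\partial_t-\Delta_H)\psi=\iint\overline{f_0}\cdot\psi-\iint(f_0\cdot\phi+f_1\cdot\partial_z\phi).
\]
It is therefore enough to bound $\phi$ and $d\,\partial_z\phi$ in $L^2(J;L^{s'}(\Omega))$. Write $1/s'=1/2-\gamma/3$, so that $0\leq\gamma<1/2$.

\textbf{Step 1:} A maximal estimate. The function $\Phi=\|\phi\|_{L^2(J)}$ satisfies
\[
\tfrac12\Delta\Phi^2=\int_J|\nabla\phi|^2dt+\tfrac12|\phi(t_1)|^2\geq|\nabla\Phi|^2,
\]
so it is subharmonic in $\Omega$. Take a disc $B\supset\overline G$. Let $U\geq0$ be the harmonic function in $\{x\in B,\ |z|<h(x)\}$ with boundary values $\|\psi(\cdot,x)\|_{L^2(J)}$. The maximum principle gives $\Phi\leq U$ in $\Omega$. Vertical segments over $G$ approach the boundary of the larger domain nontangentially. By Theorem~\ref{thm:dahl}, $\sup_z\Phi$ is bounded in $L^2(G)$. Since $\gamma<1/2$, we obtain $\|d^{-\gamma}\phi\|_{L^2L^2}\lesssim1$.

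\textbf{Step 2:} Weighted derivatives. Let $\eta(x,z)$ be Lipschitz and vanish near the bottom. Testing with $\eta^2\phi$ gives $\|\eta\nabla\phi\|_{L^2L^2}\leq2\|\phi\nabla\eta\|_{L^2L^2}$. The wall is vertical, so the same inequality holds for vertical difference quotients of $\phi$, and hence for $\partial_z\phi$. Take $\eta=(d^{1-\gamma}-\eps)_+$ for $\phi$ and $\eta=(d^{2-\gamma}-\eps)_+$ for $\partial_z\phi$, and let $\eps\to0$. With Sobolev's inequality this gives
\[
\|d^{-\gamma}\vartheta\|_{L^2L^2}+\|d^{1-\gamma}\vartheta\|_{L^2L^6}\lesssim1\qquad\text{for }\vartheta\in\{\phi,\ d\,\partial_z\phi\}.
\]
H\"older's inequality $\nl\vartheta{s'}\leq\nl{d^{-\gamma}\vartheta}2^{1-\gamma}\nl{d^{1-\gamma}\vartheta}6^\gamma$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:pressure}
Let $v\in L^2(J;V)$ solve $\partial_tv+Av=f$ in $V_{-1}$, with $v(t_1)\in V$ and $\overline{f_0}\in L^2(J\times G)$. There are functions $g$ and $F$ on $J\times G$ such that, for all $\phi\in H^1_0(\Omega)^2$,
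\begin{equation}\label{withp}
\langle\partial_tv-\Delta v-f,\phi\rangle=-\int_G\big(g\cdot\overline\phi+F:\nabla_H\overline\phi\big).
\end{equation}
Put $P_\tau=\|g\|_{L^2(J;H^{-\tau})}+\|F\|_{L^{2/(\delta+\tau)}(J;L^m)}$. For $0\leq\tau\leq\tau_0$,
\begin{equation}\label{Ptau}
P_\tau\lesssim\nv{v(t_1)}1+\|\overline{f_0}\|_{L^2(J;L^{2/(1+\tau)})}+[f]_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $y$ be as in Lemma~\ref{lem:stress}, and put
\[
k=\overline{f_0}+S,\qquad v'=v-y+\varphi\,\overline y,\qquad f'=\varphi k-\varphi''\,\overline y .
\]
Then $\overline{v'}=\overline v$, so $v'\in L^2(J;V)$. For every $\phi\in H^1_0(\Omega)^2$ we have, as distributions in time,
\begin{equation}\label{same}
\langle\partial_tv-\Delta v-f,\phi\rangle=\langle\partial_tv'-\Delta v'-f',\phi\rangle .
\end{equation}
In particular $\partial_tv'+Av'=f'$, and $v'(t_1)=v(t_1)$.

Let $\Gamma$ denote the right side of \eqref{Ptau}. By Lemma~\ref{lem:stress}, $\|k\|_{L^2L^{2/(1+\tau)}}\lesssim\Gamma$. The energy estimate for $\overline y$ gives $\|\overline y\|_{L^2L^2}\lesssim\Gamma$. By \eqref{sob} and duality, $\|f'\|_{L^2V_{-\tau}}\lesssim\Gamma$. Now \eqref{MR} and interpolation between $L^\infty V_{1-\tau}$ and $L^2V_{2-\tau}$ yield
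\begin{equation}\label{vprime}
\|\partial_tv'\|_{L^2V_{-\tau}}+\|v'\|_{L^{2/(\delta+\tau)}V_{1+\delta}}\lesssim\Gamma .
\end{equation}

The expression \eqref{same} vanishes on $V$. By parity it also vanishes on odd fields. So it vanishes whenever $\overline\phi=0$, and we may replace $\phi$ by $\varphi\overline\phi$ on its right side. This gives \eqref{withp} with
\[
g=\overline{\varphi f'}-\partial_t\overline{\varphi v'}+\overline{\varphi''v'},\qquad F=-\nabla_H\overline{\varphi v'} .
\]
The bound on $g$ follows from \eqref{vprime} and Lemma~\ref{lem:neg}. The bound on $F$ follows from \eqref{vprime} and Proposition~\ref{prop:beyond}.
\end{proof}

\subsection{Bilinear estimates}

\begin{proposition}\label{prop:bil}
For every Lipschitz depth $h\geq0$,
\begin{align}
\nv{B(v,v')}{-1+2\delta}&\lesssim\nv v{1+\delta}\nv{v'}{1+\delta},\label{B1}\\
\nv{B(v,v')}{-1+\delta}+\nv{B(v',v)}{-1+\delta}&\lesssim\nv v{1+\delta}\nv{v'}1,\label{B2}\\
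\nv{B(v,v')}{-1-\delta}&\lesssim\nv v1\nv{v'}1.\label{B3}
\end{align}
Moreover, $b(v,v',\phi)=-b(v,\phi,v')$ if all three fields lie in $V$ and one of them lies in $V_{1+\delta}$.
\end{proposition}

\begin{proof}
By \eqref{elem}, $|b(v,v',\phi)|\lesssim\int h^{1/2}N_vN_{v'}|\phi|_z\,dx$. The three estimates follow from H\"older's inequality, \eqref{sob} and \eqref{beyond}.

For $v\in V_{1+\delta}$, the same argument shows that $b(v,\cdot,\cdot)$ is bounded on $H^1_0\times H^1_0$. It is antisymmetric on test functions because $u$ is divergence free, and hence on $H^1_0\times H^1_0$. In the other two cases, approximate $v$ in $V$ by elements of $V_{1+\delta}$.
\end{proof}

The next estimate separates a bottom layer of thickness $\lambda$.

\begin{lemma}\label{lem:layer}
Let the basin be deep. Let $v\in V_{1+\delta}$, $\phi\in V$, $0<\lambda\leq1$, and $M\geq1+\||v|_z\|_{L^\infty}$. Then
\begin{align*}
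|b(v,v,\phi)|\lesssim{}&\lambda^{1/2}M\nv v{1+\delta}^{1+\beta}\,\nv\phi0^\beta\nv\phi1^{1-\beta}\\
&+\Big(\nl v6+\frac M\lambda+\|\partial_zv\|_{L^3(\{d>\lambda/2\})}\Big)\nv v1\,\nv\phi0^{1/3}\nv\phi1^{2/3}.
\end{align*}
\end{lemma}

\begin{proof}
The horizontal part of $b$ is at most $\nl v6\nv v1\nl\phi3$, and $\nl\phi3\lesssim\nv\phi0^{1/3}\nv\phi1^{2/3}$.

For the vertical part, let $\chi$ be the piecewise linear function of $d$ that equals $0$ for $d\leq\lambda/2$ and $1$ for $d\geq\lambda$. Then
\[
\Big|\int w\,\partial_z(\chi v)\cdot\phi\Big|\lesssim\nl{N_v}2\,\big\||\partial_z(\chi v)|_z\big\|_{L^3}\big\||\phi|_z\big\|_{L^6}.
\]
By \eqref{sob}, this is bounded by the second line of the claim.

It remains to treat $I(x)=\int w\,\partial_zv^\flat\cdot\phi\,dz$, where $v^\flat=(1-\chi)v$. On the support of $v^\flat$ we have $|w|\lesssim\lambda^{1/2}N_v$ and $|\phi|\lesssim\lambda^{1/2}N_\phi$. Also $|\partial_zv^\flat|_z\lesssim N_v$ by \eqref{elem}. Estimating $I$ directly, and then after an integration by parts in $z$, we obtain
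\[
|I|\lesssim\lambda^{1/2}N_v^2\,|\phi|_z\qquad\text{and}\qquad|I|\lesssim\lambda^{1/2}MN_vN_\phi .
\]
Hence $|I|\lesssim\lambda^{1/2}MN_v^{1+\beta}|\phi|_z^\beta N_\phi^{1-\beta}$. Integrate in $x$, and use $2(1+\beta)=m$ and \eqref{beyond}.
\end{proof}

\section{Well-posedness and asymptotics for the primitive equations}\label{sec:wp}

\subsection{Existence results}

\paragraph{Short times or small data.}

\begin{proposition}\label{prop:local}
Let $h\geq0$ be Lipschitz and $v_0\in V$. There are $T^*\in(0,\infty]$ and a solution
\[
v\in C([0,T^*);V)\cap C((0,T^*);V_{1+\delta})\cap L^{2/\delta}_{\rm loc}([0,T^*);V_{1+\delta})
\]
of \eqref{APE} that satisfies the energy equality. If $T^*<\infty$, then $\nv{v(t)}{1+\delta}\to\infty$ as $t\to T^*$. If $\nv{v_0}1$ is small, then $T^*=\infty$ and $t^{\delta/2}\nv{v(t)}{1+\delta}$ is bounded.
\end{proposition}

\begin{proof}
We use the scheme of Fujita and Kato \cite{FK}. Let $\mathbb X_T$ consist of the continuous $v:(0,T)\to V_{1+\delta}$ such that $t^{\delta/2}\nv{v(t)}{1+\delta}\to0$ as $t\to0$ and
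\[
\|v\|_{\mathbb X_T}=\sup_{0<t<T}t^{\delta/2}\nv{v(t)}{1+\delta}+\|v\|_{L^{2/\delta}(0,T;V_{1+\delta})}<\infty .
\]
By \eqref{smooth} and \eqref{MR}, $\|e^{-tA}v_0\|_{\mathbb X_\infty}\lesssim\nv{v_0}1$. We also have $\|e^{-tA}v_0\|_{\mathbb X_T}\lesssim T^{\delta/2}\nv{v_0}{1+\delta}$. By density, $\|e^{-tA}v_0\|_{\mathbb X_T}\to0$ as $T\to0$ for each $v_0\in V$.

Put $\mathcal B(v,v')(t)=\int_0^te^{-(t-t')A}B(v,v')(t')\,dt'$. By \eqref{smooth} and \eqref{B1}, for $\sigma\in\{0,\delta\}$,
\[
\nv{\mathcal B(v,v')(t)}{1+\sigma}\lesssim\int_0^t(t-t')^{-1+\delta-\sigma/2}\nv v{1+\delta}\nv{v'}{1+\delta}\,dt' .
\]
The case $\sigma=\delta$, with the Hardy--Littlewood--Sobolev inequality, shows that $\mathcal B$ is bounded on $\mathbb X_T$ uniformly in $T\leq\infty$. The case $\sigma=0$ shows that $\mathcal B(v,v')\in C([0,T);V)$, with initial value zero.

The contraction principle solves $v=e^{-tA}v_0-\mathcal B(v,v)$ whenever $\|e^{-tA}v_0\|_{\mathbb X_T}$ is small. Restarting at a time $t>0$ extends the solution by a time comparable to $\nv{v(t)}{1+\delta}^{-2/\delta}$. This gives $T^*$ and the blow-up alternative. By \eqref{B2}, $\partial_tv\in L^2_{\rm loc}([0,T^*);V_{-1})$, so we may test with $v$ and obtain the energy equality.
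\end{proof}

\paragraph{Large data in deep basins.}
Let $v$ be the solution of Proposition~\ref{prop:local} in a deep basin, and suppose that $T^*<\infty$. We will reach a contradiction.

We use the following truncations. For $r\geq2$, $k>0$ and $\zeta\in\RR^2$, put
\[
\rho(\zeta)=\min(|\zeta|,k)^{r-2},\qquad j(\zeta)=\int_0^{|\zeta|}\min(\sigma,k)^{r-2}\sigma\,d\sigma .
\]
The function $j$ is convex, and its gradient $\rho(\zeta)\zeta$ is Lipschitz. For $\zeta\in H^1$ we have, uniformly in $k$,
\[
j(\zeta)\simeq\rho|\zeta|^2,\qquad\nabla(\rho\zeta):\nabla\zeta\geq\rho|\nabla\zeta|^2,\qquad|\zeta||\nabla\rho|\lesssim\rho|\nabla\zeta| .
\]

\begin{proposition}\label{prop:Lr}
For every $r<\infty$, $v\in L^\infty(T^*/2,T^*;L^r(\Omega))$.
\end{proposition}

\begin{proof}
Let $J=(t_1,t_2)$ with $0<t_1<t_2<T^*$ and $|J|\leq1$. The force $f=-u\cdot\nabla v$ has the form \eqref{force}, with
\[
f_0=-v\cdot\nabla_Hv-v\dv v,\qquad f_1=wv .
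\]
For $r>6$ and $1/s=1/2+1/r$, the Hardy inequality in \eqref{elem} gives
\begin{equation}\label{fs}
\|\overline{f_0}\|_{L^2L^s}+[f]_s\lesssim\|\nabla v\|_{L^2(J\times\Omega)}\|v\|_{L^\infty(J;L^r)} .
\end{equation}

\textbf{Step 1:} The pressure. Since $|v|^2\leq2|v|_zN_v$, we have $\int|v|^{2m+2}dz\leq|v|_z^2(2|v|_zN_v)^m$. By \eqref{beyond}, the right side of \eqref{fs} is finite for $r=2m+2>6$. Also $|\overline{f_0}|+|f_1|_z\lesssim|v|_zN_v\in L^\infty(J;L^2)$. So Proposition~\ref{prop:pressure} applies, and $P_\tau\lesssim P_0<\infty$ for all $\tau\in[0,1/3]$. In particular $\partial_tv\in L^2(J;H^{-1}(\Omega))$.

\textbf{Step 2:} The $L^r$ inequality. Let $r\geq6$ and $\tau=2/r$. With $\rho=\rho(v)$, set
\[
\Theta=|\rho^{1/2}v|_z,\qquad Z=|\rho^{1/2}\nabla v|_z,\qquad X=\|\Theta\|_{L^\infty L^2}+\|Z\|_{L^2L^2}<\infty .
\]
We test \eqref{withp} with $\rho v$. The transport term is $\int u\cdot\nabla j(v)=0$. Writing $\Psi=\overline{\rho v}$, we get
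\[
X^2\lesssim\nl{v(t_1)}r^r+\int_J\|g\|_{H^{-\tau}}\|\Psi\|_{H^\tau}\,dt+\iint|F||\nabla_H\Psi| .
\]
Since $\rho^{1/2}\leq|\rho^{1/2}v|^{1-\tau}$, we have $|\nabla_H\Psi|\lesssim\Theta^{1-\tau}Z$. The embedding $W^{1,r'}_0(G)\subset H^\tau(G)$ then gives $\|\Psi\|_{L^2H^\tau}\lesssim X^{2-\tau}$.

For the last term, H\"older's inequality gives
\[
\iint|F|\,Z\,\Theta^{1-\tau}\leq\|F\|_{L^{2/(\delta+\tau)}L^m}\|Z\|_{L^2L^2}\|\Theta\|_{L^{q_1}L^{q_2}}^{1-\tau},
\qquad q_1=\frac{2(1-\tau)}{1-\tau-\delta},\quad q_2=\frac{2(1-\tau)}\delta .
\]
Here $1/q_1+1/q_2=1/2$ and $q_2<\infty$; this is where $\delta>0$ is needed. Since $|\nabla_H\Theta|\lesssim Z$, the Gagliardo--Nirenberg inequality in the plane gives $\|\Theta\|_{L^{q_1}L^{q_2}}\lesssim X$.

Thus $X^2\lesssim\nl{v(t_1)}r^r+P_\tau X^{2-\tau}$, and so $X^2\lesssim(\nl{v(t_1)}r+P_\tau)^r$. Apply Sobolev's inequality to $\rho^{1/2}v$ and let $k\to\infty$. We obtain
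\begin{equation}\label{Lr}
\|v\|_{L^\infty(J;L^r)}+\|v\|_{L^r(J;L^{3r})}\lesssim\nl{v(t_1)}r+P_{2/r}.
\end{equation}

\textbf{Step 3:} Conclusion. Since $V\subset L^6$, we may apply \eqref{Lr} successively with $r=6,18,54,\dots$. It follows that $v$ is locally bounded on $(0,T^*)$ with values in each $L^r$.

Now let $r\geq2/\tau_0$. By \eqref{Lr}, \eqref{Ptau} and \eqref{fs},
\[
\|v\|_{L^\infty(J;L^r)}\leq C_r\big(\nl{v(t_1)}r+\nv{v(t_1)}1\big)+C_r\|\nabla v\|_{L^2(J\times\Omega)}\|v\|_{L^\infty(J;L^r)} .
\]
By the energy equality, we can choose $t_1$ so close to $T^*$ that $C_r\|\nabla v\|_{L^2((t_1,T^*)\times\Omega)}\leq1/2$. Absorb the last term and let $t_2\to T^*$.
\end{proof}

We turn to the shear $\omega=\partial_zv$. The following lemma justifies the computations with its equation.

\begin{lemma}\label{lem:qual}
Let $J$ be a compact subinterval of $(0,T^*)$. Let $\chi(x,z)$ be Lipschitz and vanish near the bottom. Then $\chi\omega\in L^2(J;H^1_0)\cap H^1(J;H^{-1})$, and
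\begin{equation}\label{omega}
\partial_t\omega-\Delta\omega+u\cdot\nabla\omega=\omega\dv v-\omega\cdot\nabla_Hv .
\end{equation}
After multiplication by $\chi$, each term of \eqref{omega} lies in $L^2(J;H^{-1})$.
\end{lemma}

\begin{proof}
Constants may depend on $\chi$ and on $\max_J\nv v{1+\delta}$. Put $N=N_v$. By \eqref{beyond} and \eqref{sob},
\begin{equation}\label{mult}
\big\|N|\xi|_z\big\|_{L^2}\lesssim\nl\xi2^\delta\nl{\nabla\xi}2^{1-\delta}\qquad(\xi\in H^1_0(\Omega)).
\end{equation}

Let $D_\eps$ be the vertical difference quotient. Set $\omega_\eps=D_\eps v$, $u^\eps=u(x,z+\eps)$ and $\xi=\chi\omega_\eps$. For small $\eps$ and $\phi\in H^1_0$, the field $D_{-\eps}(\chi\phi)$ lies in $H^1_0$ and has zero vertical integral. It is therefore an admissible test function, and no pressure appears. We obtain
\[
\frac12\frac d{dt}\nl\xi2^2+\nl{\nabla\xi}2^2
=\int|\nabla\chi|^2|\omega_\eps|^2+\int(u^\eps\cdot\nabla\chi)\,\omega_\eps\cdot\xi-\int(\chi D_\eps u\cdot\nabla)v\cdot\xi .
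\]
We have $|D_\eps u|_z\lesssim N$ and $\partial_zD_\eps u=(\partial_z\omega_\eps,-\dv\omega_\eps)$. Integration in $z$ gives $|\chi D_\eps u|\lesssim N+|\nabla\xi|_z$. Together with $|u^\eps|\lesssim N$, this bounds the right side by a multiple of
\[
1+(1+\nl{\nabla\xi}2)\big\|N|\xi|_z\big\|_{L^2}.
\]
Since $\nl\xi2\lesssim1$, \eqref{mult} and Young's inequality show that $\xi$ is bounded in $L^2(J;H^1_0)$, uniformly in $\eps$. Hence $\chi\omega\in L^2(J;H^1_0)$.

We may now differentiate the equation in $z$, which gives \eqref{omega}. The last assertion follows from \eqref{mult}, $|u|\lesssim N$ and $|\chi\omega|\lesssim|\nabla(\chi\omega)|_z$.
\end{proof}

In the next two proofs, constants may depend on the solution $v$, but not on $T$, $\lambda$ or $k$.

\begin{proposition}\label{prop:shear}
Let $3T^*/4<T<T^*$, $0<\lambda\leq1$, and $M=1+\sup_{[T^*/2,T]}\||v|_z\|_{L^\infty}$. Then
\[
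\|\omega(t)\|_{L^3(\{d>\lambda/2\})}\lesssim(M/\lambda)^2\qquad(3T^*/4\leq t\leq T).
\]
\end{proposition}

\begin{proof}
Let $\chi(t,x,z)\in[0,1]$ be a smooth cut-off that vanishes near the bottom and for $t\leq T^*/2$. Assume $|\partial_t\chi|+|\nabla\chi|^2+|\nabla^2\chi|\lesssim\lambda^{-2}$. Let $r\in\{2,3\}$, $\rho=\rho(\omega)$, $j=j(\omega)$ and $\xi=\chi\rho^{1/2}\omega$. We test \eqref{omega} with $\chi^2\rho\omega$.

The transport term contributes $\int j\,u\cdot\nabla\chi^2$. Write $w=-\dv a$, where $a=\int_0^zv\,dz'$ satisfies $|a|\lesssim M$. Then
\[
\Big|\int j\,w\,\partial_z\chi^2\Big|=\Big|\int a\cdot\nabla_H(j\,\partial_z\chi^2)\Big|
\lesssim\frac M\lambda\int\chi\rho|\omega||\nabla\omega|+\frac M{\lambda^2}\int_{\operatorname{supp}\chi}|\omega|^r .
\]
On the right side of \eqref{omega} we integrate by parts in $x$, to remove the derivative from $v$. The result, as well as $\int j\,v\cdot\nabla_H\chi^2$, is bounded by a multiple of
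\[
\int|v|\big(\chi^2\rho|\omega||\nabla\omega|+\lambda^{-1}\chi\rho|\omega|^2\big).
\]
Young's inequality now gives
\[
\frac d{dt}\int\chi^2j+c\nl{\nabla\xi}2^2\lesssim\int|v|^2|\xi|^2+\frac{M^2}{\lambda^2}\int_{\operatorname{supp}\chi}|\omega|^r .
\]
By Proposition~\ref{prop:Lr}, $\int|v|^2|\xi|^2\leq\nl v6^2\nl\xi3^2\lesssim\nl\xi2\nl{\nabla\xi}2$. Gr\"onwall's lemma on $[T^*/2,T]$ yields
\begin{equation}\label{moser}
\|\xi\|_{L^\infty L^2}^2+\|\nabla\xi\|_{L^2L^2}^2\lesssim\frac{M^2}{\lambda^2}\iint_{\operatorname{supp}\chi,\ t<T}|\omega|^r .
\end{equation}

Choose two such cut-offs, with $\chi_1=1$ on the support of $\chi_2$, and $\chi_2=1$ where $d\geq\lambda/2$ and $t\geq3T^*/4$. Apply \eqref{moser} with $\chi_1$ and $r=2$. The energy equality and the embedding $L^\infty L^2\cap L^2H^1\subset L^3L^3$ give $\|\chi_1\omega\|_{L^3L^3}\lesssim M/\lambda$. Then apply \eqref{moser} with $\chi_2$ and $r=3$, and let $k\to\infty$. This gives $\int\chi_2^2|\omega(t)|^3\lesssim(M/\lambda)^5$, which implies the claim.
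\end{proof}

\begin{proposition}\label{prop:global}
In a deep basin, $T^*=\infty$ for every $v_0\in V$.
\end{proposition}

\begin{proof}
If $T^*<\infty$, there is a sequence of times $T\to T^*$ along which
\[
\cN:=\nv{v(T)}{1+\delta}=\max_{[T^*/2,T]}\nv v{1+\delta}\longrightarrow\infty .
\]
The Gagliardo--Nirenberg inequality in the plane gives
\[
\big\||v|_z\big\|_{L^\infty}\lesssim\nl vr^{1-\vartheta}\nl{N_v}m^\vartheta,\qquad\vartheta=\frac2{2+r\delta}.
\]
Fix $r$ so large that $\vartheta\leq\beta$. By Proposition~\ref{prop:Lr} and \eqref{beyond}, the quantity $M$ of Proposition~\ref{prop:shear} satisfies $M\lesssim\cN^\beta$. Choose $\lambda=\cN^{-6\beta}$. Lemma~\ref{lem:layer} and Proposition~\ref{prop:shear} then give, on $[3T^*/4,T]$,
\[
|b(v,v,\phi)|\lesssim\cN^{1-\beta}\nv\phi0^\beta\nv\phi1^{1-\beta}+\cN^{1+14\beta}\nv\phi0^{1/3}\nv\phi1^{2/3}.
\]

Write Duhamel's formula on $[T-1/\cN,T]$. Pair it with $A^{(1+\delta)/2}\phi_0$, where $\nv{\phi_0}0=1$, and use the last bound with $\phi=A^{(1+\delta)/2}e^{-\sigma A}\phi_0$. By \eqref{smooth} and the energy equality,
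\begin{align*}
\cN&\lesssim\cN^{\frac{1+\delta}2}+\int_0^{1/\cN}\Big(\cN^{1-\beta}\sigma^{-1+\frac{\beta-\delta}2}+\cN^{1+14\beta}\sigma^{-1+\frac16-\frac\delta2}\Big)d\sigma\\
&\lesssim\cN^{\frac{1+\delta}2}+\cN^{1-\beta}+\cN^{1+14\beta+\frac\delta2-\frac16}.
\end{align*}
The integral converges because $\beta>\delta$. Since $\delta<1/100$, all three exponents are smaller than one. This contradicts $\cN\to\infty$.
\end{proof}

\paragraph{Large data and vanishing depth in two dimensions.}

\begin{proposition}\label{prop:2D}
In two dimensions, Propositions~\ref{prop:bil} and~\ref{prop:local} hold for every Lipschitz depth $h\geq0$, and $T^*=\infty$ for every $v_0\in V$.
\end{proposition}

\begin{proof}
Now $x\in\RR$. So $\||\xi|_z\|_{L^\infty}^2\lesssim\nl\xi2\nl{\nabla\xi}2$, and $V_\sigma\subset L^\infty_xL^2_z$ for $\sigma>1/2$. Consequently $\nv{B(v,v')}{-1+2\delta}\lesssim\nv v1\nv{v'}1$ for any $\delta<1/4$. This implies \eqref{B1}--\eqref{B3}, and \eqref{mult} holds as well. The proofs of Propositions~\ref{prop:bil} and~\ref{prop:local} and of Lemma~\ref{lem:qual} therefore apply. By Duhamel's formula, a bound in $V$ implies a bound in $V_{1+\delta}$.

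Suppose that $T^*<\infty$. Then there are times $T\to T^*$ with
\[
\cN:=\nv{v(T)}1=\max_{[T^*/2,T]}\nv v1\longrightarrow\infty .
\]

\textbf{Step 1:} A weighted bound on the shear. The constraint now reads $\overline v=0$. Hence $a=\int_0^zv\,dz'$ vanishes at the bottom, and $|a|^2\leq d\,|v|_z^2\lesssim d\,\cN$ on $[T^*/2,T]$. Moreover $u=(\partial_za,-\partial_xa)$, and the right side of \eqref{omega} is zero.

Test \eqref{omega} with $\chi^2\omega$, where $\chi=(d^{1/2}-\cN^{-1/2})_+$. Integrating by parts, we bound the transport term by $2\int|a||\nabla\chi||\omega|\,\chi|\nabla\omega|$. Since $|\nabla\chi|^2\lesssim\min(1/d,\cN)$,
\[
\frac d{dt}\nl{\chi\omega}2^2\lesssim\int(1+|a|^2)|\nabla\chi|^2|\omega|^2\lesssim\cN\nv v1^2 .
\]
Integrate from $T^*/2$, and use the energy equality and $d^{1/2}\leq\chi+\cN^{-1/2}$. This gives $\nl{d^{1/2}\omega}2\lesssim\cN^{1/2}$ on $[T^*/2,T]$.

\textbf{Step 2:} The contradiction. By Step 1, \eqref{elem} and Ladyzhenskaya's inequality,
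\[
|b(v,v,\phi)|\lesssim\cN^{1/2}\nv v1\nv\phi0^{1/2}\nv\phi1^{1/2}.
\]
Use Duhamel's formula on $[T-\eta,T]$, and then H\"older's inequality with exponents $5/4$ and $5$:
\begin{align*}
\cN&\leq C\eta^{-1/2}+C\cN^{1/2}\int_0^\eta\sigma^{-3/4}\nv{v(T-\sigma)}1\,d\sigma\\
&\leq C\eta^{-1/2}+C'\eta^{1/20}\cN^{11/10}\Big(\int_{T-\eta}^T\nv v1^2\,dt\Big)^{1/5}.
\end{align*}
With $\eta=(2C/\cN)^2$ we get $\int_{T-\eta}^T\nv v1^2\,dt\gtrsim1$. This is impossible, because $\eta\to0$ and $v\in L^2(0,T^*;V)$.
\end{proof}

\subsection{Uniqueness results}

\begin{proposition}\label{prop:unique}
In two or three dimensions, let $v$ be the solution of Proposition~\ref{prop:local}. Let $v'$ be a Leray--Hopf solution with the same datum. Then $v'=v$ on their common interval of definition.
\end{proposition}

\begin{proof}
Let $0<t_1<t$ and $\zeta=v'-v$. By \eqref{B3}, $\partial_tv'\in L^1(t_1,t;V_{-1-\delta})$. On the same interval, $v$ is continuous in $V_{1+\delta}$ and $\partial_tv$ is bounded in $V_{-1}$. We differentiate the scalar product of the finite-rank spectral projections of $v$ and $v'$, and pass to the limit by dominated convergence. Antisymmetry gives $b(v',v',v)+b(v,v,v')=-b(\zeta,v,\zeta)$, and so
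\[
\Big[\int_\Omega v'\cdot v\Big]_{t_1}^t+2\int_{t_1}^t\!\!\int_\Omega\nabla v':\nabla v=\int_{t_1}^tb(\zeta,v,\zeta).
\]
By \eqref{B2} and interpolation,
\[
|b(\zeta,v,\zeta)|\leq C\nv v{1+\delta}\nv\zeta0^\delta\nv\zeta1^{2-\delta}\leq\nv\zeta1^2+C'\nv v{1+\delta}^{2/\delta}\nv\zeta0^2 .
\]
The right side is integrable near time zero, so we may let $t_1\to0$. Combine the resulting identity with the energy inequality for $v'$ and the energy equality for $v$:
\[
\nv{\zeta(t)}0^2\lesssim\int_0^t\nv v{1+\delta}^{2/\delta}\nv\zeta0^2 .
\]
Gr\"onwall's lemma gives $\zeta=0$.
\end{proof}

\subsection{Exponential return to rest}

\begin{proposition}\label{prop:decay}
Let $\mu>0$ be the first eigenvalue of $A$. If $T^*=\infty$, then $\nv{v(t)}1=O(e^{-ct})$ with $c=\mu\delta/(1+\delta)$.
\end{proposition}

\begin{proof}
The energy equality gives $\nv{v(t)}0\leq e^{-\mu t}\nv{v_0}0$ and $v\in L^2(0,\infty;V)$. So there is a time $t_1$ at which the smallness condition of Proposition~\ref{prop:local} holds. By uniqueness, $v$ is bounded in $V_{1+\delta}$ for $t\geq t_1+1$. The claim follows from $\nv v1^{1+\delta}\leq\nv v0^\delta\nv v{1+\delta}$.
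\end{proof}

Theorem~\ref{thm:local} follows from Propositions~\ref{prop:local}, \ref{prop:unique} and~\ref{prop:decay}. Adding Proposition~\ref{prop:global} gives Theorem~\ref{thm:global}, and adding Proposition~\ref{prop:2D} gives Theorem~\ref{thm:2D}.

\appendix
\section{Appendix: Quoted results}\label{app}

\begin{theorem}[Gehring, Giaquinta--Modica; {\cite[Chap.~V]{Gia}}]\label{thm:gehring}
There is an absolute constant $\eps>0$ with the following property. Let $B_R\subset\RR^2$, and let $0\leq N\in L^2(B_R)$ satisfy
\[
\fint_{B_r(y)}N^2\leq C_0\Big(\fint_{B_{4r}(y)}N\Big)^2+\eps\fint_{B_{4r}(y)}N^2
\]
whenever $B_{4r}(y)\subset B_R$. Then there are $m_0>2$ and $C$, depending only on $C_0$, such that
\[
\Big(\fint_{B_{R/2}}N^{m_0}\Big)^{1/m_0}\leq C\Big(\fint_{B_R}N^2\Big)^{1/2}.
\]
\end{theorem}

\begin{theorem}[Sneiberg \cite{Sne}; see also {\cite[Appendix]{ABES}}]\label{thm:snei}
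Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be Banach couples, and let $\mathcal T:X_i\to Y_i$ be bounded for $i=0,1$. The set of $\vartheta\in(0,1)$ for which $\mathcal T:[X_0,X_1]_\vartheta\to[Y_0,Y_1]_\vartheta$ is an isomorphism is open. The inverses are consistent for nearby values of $\vartheta$.
\end{theorem}

\begin{theorem}[Bogovski\u\i's operator; \cite{GHH}]\label{thm:bog}
On a bounded Lipschitz domain $G$, the divergence has a linear right inverse $\mathsf B$ that is bounded from the mean-free functions in $L^2(G)$ to $H^1_0(G)^2$ and satisfies $\nl{\mathsf Bg}2\lesssim\|g\|_{(H^1(G))'}$. Hence $\mathcal R=\mathsf B\operatorname{div}$ is bounded on $H^1_0(G)^2$ and extends boundedly to $L^2(G)^2$. The extension vanishes on the $L^2$ closure of the solenoidal test fields, that is, on the orthogonal complement of $\nabla H^1(G)$.
\end{theorem}

\begin{theorem}[Dahlberg \cite{Dah}]\label{thm:dahl}
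Let $U$ be harmonic in a bounded Lipschitz domain $D$ and continuous on $\overline D$. Its nontangential maximal function $U^*$, for any fixed aperture, satisfies $\|U^*\|_{L^2(\partial D)}\lesssim\|U\|_{L^2(\partial D)}$.
\end{theorem}

\end{document}
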